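\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\T{{\mathbb T^d}}
\def\W{{\mathcal W^2(\mathbb T^d)}}
\def\eps{\varepsilon}
\def\G{{\mathcal G}}
\def\M{{\mathcal M}}
\def\St{{\mathcal S}}
\def\Sep{{\mathcal O}}
\def\Q{{\mathcal Q}}
\def\one{{\mathbf 1}}
\def\wto{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Convergence of the Cahn--Hilliard equation with degenerate mobility in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the periodic Cahn--Hilliard equation with linear mobility and a non-convex potential $W$, as the coefficient $\eps^2$ of the fourth order term vanishes. Delgadino proved that, in one dimension, solutions with well prepared data converge to the solution of the degenerate parabolic equation driven by the convex envelope of $W$. We prove this in every dimension, for all weak solutions with finite dissipation, and we obtain strong convergence of the gradient of the energy. If $W$ has one unstable interval, or several suitably separated ones, every datum of finite energy is allowed. For the other potentials we require that the initial pressure have no large jumps. We also show that the Sandier--Serfaty inequality, on which the one dimensional proof rests, is false in every dimension $d\ge2$. We replace it by a one-sided chain rule for the limit. As a by-product, every weak solution satisfies the energy equality.
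\end{abstract}

\section{Introduction}
Let $W:[0,\infty)\to\R$ be a non-convex potential and let $\T=\R^d/\mathbb Z^d$. This paper concerns the limit $\eps\to0^+$ of the non-negative solutions $\nu^\eps$ of the Cahn--Hilliard equation with degenerate mobility,
\begin{equation}\label{eq:CH}
\left\{\begin{array}{rll}
\partial_t\nu&=\dv\big(\nu\nabla(W'(\nu)-\eps^2\Delta\nu)\big)&\mbox{in }(0,\infty)\times\T,\\
\nu(0)&=\nu_i^\eps.
\end{array}\right.
\end{equation}
Formally, \eqref{eq:CH} is the gradient flow in the Wasserstein space $\W$ of the first of the energies
\begin{equation}\label{eq:energies}
E^\eps[\nu]=\int_\T\frac{\eps^2}2|\nabla\nu|^2+W(\nu)\,dx,\qquad E^{**}[\nu]=\int_\T W^{**}(\nu)\,dx,
\end{equation}
where $W^{**}$ is the convex envelope of $W$. The second energy is the $\Gamma$-limit of the first. The expected limit is therefore the solution $\nu_0$ of the Stefan type problem
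\begin{equation}\label{eq:limit}
\left\{\begin{array}{rl}
\partial_t\nu&=\dv\big(\nu\nabla W^{**\prime}(\nu)\big),\\
\nu(0)&=\nu_i.
\end{array}\right.
\end{equation}

Delgadino \cite{D} proved this convergence for $d=1$ and well prepared data. His work builds on that of Bellettini, Bertini, Mariani and Novaga \cite{BBMN}, who treated constant mobility, also for $d=1$. These are the closest results that we know in the literature. The multi-dimensional sharp interface limits, as in \cite{Le}, concern a longer time scale. Our main result, Theorem~\ref{thm:conv}, gives the convergence in every dimension.

Both \cite{BBMN} and \cite{D} follow the scheme of Sandier and Serfaty \cite{SS,S}, whose main step is a lower bound of the slope of $E^\eps$ by the slope of $E^{**}$. For $d\ge2$ this bound is false (Theorem~\ref{thm:counter}). Surface tension can compress a droplet so much that an array of stationary droplets has its mean density in the region where $W=W^{**}$. In addition, for $d\ge2$ the function $W^{**}$ need not satisfy McCann's condition \cite{Mc} for displacement convexity.

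We therefore have to show that the dynamics does not create such microstructure. We keep track of the weak limit $\rho$ of the densities and of the excess energy density $\xi$. A Liouville theorem for stationary solutions gives a gap: where $\rho$ takes a stable value, $\xi$ is either zero or bounded from below. It also shows that, after a cut-off in $\rho$, the indicator function of $\{\xi=0\}$ is $H^1$ in space. Together with a local energy balance, this prevents $\xi$ from jumping upwards across the gap. The precise statement is the one-sided chain rule of Theorem~\ref{thm:chain}.

The energy balance and the passage to stationary solutions both require control near the vacuum. We obtain it from inequalities of Bernis type \cite{B}. Gr\"un's multi-dimensional version of these \cite{G} does not cover linear mobility. We reach this case through a pointwise interpolation inequality in the spirit of Maz'ya and Shaposhnikova \cite{MS}. The other tools that we borrow are the sliding method \cite{BCN}, renormalization by mollification \cite{DL}, De Giorgi's iteration, and a continuity theorem of DiBenedetto and Vespri \cite{DV}.

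Section~\ref{sec:not} contains the hypotheses and the notions of solution, and Section~\ref{sec:result} the statements. Section~\ref{sec:prelim} proves the uniform estimates and the Liouville theorem. Section~\ref{sec:H1} proves the gap and the $H^1$ estimate, and Section~\ref{sec:chain} the chain rule. Theorems~\ref{thm:conv} and~\ref{thm:counter} are proved in Sections~\ref{sec:proof} and~\ref{sec:counter}. Appendix~\ref{app} deals with the energy balance and with existence for fixed $\eps$.

\subsection{Motivation}
In \cite{D}, equation \eqref{eq:CH} with $W(s)=s^3/6-s^2/2$ is derived formally from the aggregation model of \cite{TBL}. The derivation is valid in any dimension, and the populations in question live in the plane or in space. For this potential the unstable interval is $[0,3/2]$, and \eqref{eq:limit} is a one-phase Stefan problem. If the unstable interval does not reach $0$, two phases of positive density coexist and \eqref{eq:limit} is a two-phase problem. Theorem~\ref{thm:conv} covers both situations for all data of finite energy, whatever the shape of $W$ in the unstable interval.

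\section{Notation and Assumptions}\label{sec:not}
We identify absolutely continuous measures with their densities. Spatial integrals without a domain are taken over $\T$, and functions on $\T$ are also viewed as periodic functions on $\R^d$. Inclusions between measurable sets hold up to null sets. Interiors and neighborhoods of sets of densities are relative to $[0,\infty)$. We write $\M$ for the Hardy--Littlewood maximal operator, and $\varphi_r$ for a standard radial mollifier which is positive exactly on $B_r$.

\subsection{Assumptions on $W$}
Let $W\in C^2([0,\infty))$ be non-convex. The pressures are
$$
P(s)=sW'(s)-W(s),\qquad P^{**}(s)=sW^{**\prime}(s)-W^{**}(s).
$$
They are called $Q'$ and $Q^{**\prime}$ in \cite{D}. We assume:
\begin{itemize}
\item (H1) $s|W'(s)|\le C(1+|W(s)|)$ for all $s\ge0$.
\item (H2) $\liminf_{s\to\infty}P'(s)>0$, where $P'(s)=sW''(s)$.
\item (H3) The unstable set $\Sigma=cl\{W>W^{**}\}$ is the union of intervals $\Sigma_k=[a_k,b_k]$, with $0\le a_1<b_1<a_2<\dots<b_p<\infty$.
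\item (H4) $W''>0$ on $(0,\infty)\setminus\Sigma$.
\end{itemize}
Hypotheses (H1), (H3) and (H4) come from \cite{D}. Our (H2) is a quantitative, and slightly stronger, form of the hypothesis $P(s)\to\infty$ made there. It implies that $W$ is superlinear. No relation between $d$ and the growth of $W$ is imposed.

The stable set is $\St=[0,\infty)\setminus\Sigma$, and we put $\St_+=\St\setminus\{0\}$. The envelope $W^{**}$ is locally $C^{1,1}$. It is affine on each $\Sigma_k$, because all but countably many points of $\Sigma\cap\{W=W^{**}\}$ are limits of points where $W''<0$. Let $\ell_s$ be the tangent line of $W^{**}$ at $s$. Then
\begin{equation}\label{eq:tangent}
W(u)\ge W^{**}(u)>\ell_s(u)\qquad\mbox{for }s\in\St,\ u\ne s.
\end{equation}

\subsection{Functionals $E^\eps$, $E^{**}$, $\G^\eps$, $|\nabla E^{**}|$}
The energies are given by \eqref{eq:energies}, with $E^\eps=+\infty$ outside $H^1$. For a probability density $\rho\in H^2(\T)$ with $E^\eps[\rho]<\infty$, the stress tensor
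$$
G^\eps(\rho)=\Big(P(\rho)-\eps^2\rho\Delta\rho-\frac{\eps^2}2|\nabla\rho|^2\Big)I+\eps^2\nabla\rho\otimes\nabla\rho
$$
is integrable, and
\begin{equation}\label{eq:divG}
\dv G^\eps(\rho)=\nabla\big(P(\rho)-\eps^2\rho\Delta\rho\big)+\eps^2\Delta\rho\,\nabla\rho.
\end{equation}
For smooth $\rho$ this equals $\rho\nabla(W'(\rho)-\eps^2\Delta\rho)$. If $\dv G^\eps(\rho)=\sqrt\rho\,g$ with $g\in L^2$, we normalize $g=0$ on $\{\rho=0\}$ and set $\G^\eps(\rho)=\|g\|_2$. In all other cases $\G^\eps(\rho)=+\infty$. For $d=1$ and $\rho\in H^2$, this is the functional introduced in \cite{D}. Likewise,
$$
|\nabla E^{**}|(\rho)=\big\|\nabla P^{**}(\rho)/\sqrt\rho\big\|_2
$$
if $P^{**}(\rho)\in W^{1,1}$, and it is $+\infty$ otherwise. Quotients by powers of $\rho$ are set to zero on $\{\rho=0\}$.

\subsection{Existence of $\nu^\eps$ and $\nu_0$}\label{sec:existence}
\begin{definition}
A weak solution of \eqref{eq:CH} is a curve $\nu^\eps\in C([0,\infty);\W)$ starting at $\nu_i^\eps$, such that $\partial_t\nu^\eps=\dv\dv G^\eps(\nu^\eps)$ in distributions and
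$$
\sup_{t\le T}E^\eps[\nu^\eps(t)]+\int_0^T\G^\eps(\nu^\eps)^2\,dt<\infty\qquad\mbox{for every }T>0.
$$
\end{definition}
The solutions considered in \cite{D} are of this kind. We write $g^\eps(t)$ for the field $g$ of $\nu^\eps(t)$, and $j^\eps=-\sqrt{\nu^\eps}g^\eps$. Thus $\partial_t\nu^\eps+\dv j^\eps=0$.

\begin{proposition}\label{prop:exist}
If $E^\eps[\nu_i^\eps]<\infty$, a weak solution exists. Every weak solution satisfies
\begin{equation}\label{eq:EE}
E^\eps[\nu^\eps(t)]+\int_0^t\G^\eps(\nu^\eps)^2\,ds=E^\eps[\nu_i^\eps]\qquad\mbox{for all }t\ge0.
\end{equation}
\end{proposition}
The proof is in Appendix~\ref{app}.

Equation \eqref{eq:limit} reads $\partial_t\nu=\Delta P^{**}(\nu)$, with $P^{**}$ non-decreasing and locally Lipschitz. We use two known facts about it.
\begin{itemize}
\item[(F1)] For bounded $f\ge0$ there is exactly one bounded, weakly continuous, distributional solution $S_tf$ with datum $f$. The maps $S_t$ are contractions in $L^1$, and in $H^{-1}$ among data of equal mass. See \cite{BC,V}.
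\item[(F2)] For such $f$ and every $t>0$, the function $P^{**}(S_tf)$ is continuous on $\T$.
\end{itemize}
Fact (F2) follows from \cite{DV}. It is proved there, in any dimension, that bounded weak solutions of $\partial_t\beta(u)\ni\Delta u$ which are limits of solutions of regularized equations are continuous, whenever $\beta$ is a locally bounded maximal monotone graph with $\beta(u)-\beta(v)\ge c(u-v)$ for $u>v$ and some $c>0$. Here $\beta=(P^{**})^{-1}$ on the range of the solution, and $S_tf$ is a limit of regularized solutions by uniqueness.

We extend $S_t$ to non-negative $L^1$ data by continuity, and define $\nu_0(t)=S_t\nu_i$. The map $S_t$ is sequentially weakly continuous in $L^1$. Indeed, a weakly convergent sequence is equi-integrable. Up to a uniformly small error in $L^1$, it is therefore bounded in $L^\infty$ and of constant mass, hence precompact in $H^{-1}$, and (F1) applies.

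\section{Statement of the Result}\label{sec:result}
\begin{theorem}\label{thm:conv}
Let $d\ge1$ and let $W$ satisfy (H1)--(H4). There is $\delta_0=\delta_0(W)>0$ with the following property. Let $\nu_i^\eps$ and $\nu_i$ be probability densities such that
\begin{equation}\label{eq:wp}
\nu_i^\eps\to\nu_i\ \mbox{ in }\W,\qquad E^\eps[\nu_i^\eps]\to E^{**}[\nu_i]<\infty.
\end{equation}
Assume at least one of the following:
\begin{itemize}
\item[(A)] $d=1$; or $p=1$; or each interval $(b_k,a_{k+1})$, $1\le k<p$, contains a point $s$ such that $W'(u)\ne W'(s)$ for all $u\in[0,\infty)\setminus\{s\}$.
\item[(B)] There is $r>0$ such that $|P^{**}(\nu_i(x))-P^{**}(\nu_i(y))|\le\delta_0$ whenever $|x-y|\le r$. This holds, for instance, if $P^{**}(\nu_i)$ is continuous.
\end{itemize}
Then, for any weak solutions $\nu^\eps$ of \eqref{eq:CH} and any $T>0$,
\begin{gather*}
\nu^\eps\to\nu_0\quad\mbox{in }C^0([0,T];\W),\\
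g^\eps\to\nabla P^{**}(\nu_0)/\sqrt{\nu_0}\quad\mbox{strongly in }L^2((0,T)\times\T),\\
E^\eps[\nu^\eps(t)]\to E^{**}[\nu_0(t)]\quad\mbox{for every }t\ge0.
\end{gather*}
In particular, $\G^\eps(\nu^\eps)\to|\nabla E^{**}|(\nu_0)$ in $L^2(0,T)$.
\end{theorem}

\begin{remark}
Under (A) the datum $\nu_i$ is arbitrary, and under (B) the potential is arbitrary. We do not know whether the conclusion holds when both fail. This requires $d\ge2$, at least two unstable intervals, and a large jump in the initial pressure.
\end{remark}

The key step in \cite{D} is the inequality $\liminf\G^\eps(\rho^\eps)\ge|\nabla E^{**}|(\rho_0)$ for sequences $\rho^\eps\to\rho_0$ of bounded energy. It does not extend to higher dimensions.

\begin{theorem}\label{thm:counter}
For every $d\ge2$ there are a potential satisfying (H1)--(H4) with $p=1$, a smooth probability density $\rho_0$ with values in $\St_+$, and probability densities $\rho^\eps\to\rho_0$ in $\W$, along a sequence $\eps\to0$, such that
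$$
\sup_\eps E^\eps[\rho^\eps]<\infty,\qquad\G^\eps(\rho^\eps)=0,\qquad|\nabla E^{**}|(\rho_0)>0.
$$
\end{theorem}
These $\rho^\eps$ are stationary weak solutions. Hence the convergence of the energies in \eqref{eq:wp} cannot be replaced by their boundedness, even if $\nu_i$ is smooth and takes only stable values.

\section{Preliminary to the proof of Theorem~\ref{thm:conv}}\label{sec:prelim}
In this section $\rho$ is a density with $\G=\G^\eps(\rho)<\infty$, and
$$
w=\eps^2\Delta\rho,\qquad N=\eps^2|\nabla^2\rho|,\qquad z=\eps^2\frac{|\nabla\rho|^2}\rho,\qquad\mu=W'(\rho)-w.
$$
The first three functions vanish a.e.\ on $\{\rho=0\}$.

\subsection{Uniform estimates}
\begin{proposition}\label{prop:bernis}
There are constants $\Lambda$, $C$ and $M>b_p$, depending only on $W$ and $d$, and a function $\omega\ge0$, such that $\M w+z\le\Lambda+\omega$ and
\begin{equation}\label{eq:bernis}
\int(\omega^2+\omega^3)+\int_{\{\rho>M\}}\big(z+(N+z)^3\big)\le C\eps^2\G^2.
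\end{equation}
Moreover, $\int(N+z)^3\le C(1+\eps^2\G^2)$.
\end{proposition}

\begin{proof}
\emph{Step 1: pointwise bounds.} The difference between $\varphi_r$ and the Dirac mass is the Laplacian of $r^{2-d}K(x/r)$, where $K$ is supported in $\overline B_1$ and $|K|+|\nabla K|\le C|x|^{1-d}$. Hence, almost everywhere,
\begin{equation}\label{eq:moll}
|\varphi_r*\rho-\rho|\le Cr^2\M\Delta\rho,\qquad|\nabla\varphi_r*\rho-\nabla\rho|\le Cr\M\Delta\rho.
\end{equation}
Since $\rho\ge0$, we have $|\nabla\varphi_r*\rho|\le Cr^{-1}\varphi_{2r}*\rho$. Thus $|\nabla\rho|\le C(\rho/r+r\M\Delta\rho)$. Optimizing in $r$ gives
\begin{equation}\label{eq:glaeser}
z\le C\M w.
\end{equation}
In particular $z\in L^2$.

\emph{Step 2: integration by parts.} By \eqref{eq:divG}, the function $u=P(\rho)-\rho w$ is in $W^{1,1}$, with $\nabla u=\sqrt\rho\,g-w\nabla\rho$. On $\{\rho>0\}$ we have $\mu=(u+W(\rho))/\rho$. So, on almost every line parallel to an axis, $\mu$ is locally absolutely continuous in $\{\rho>0\}$, and
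\begin{equation}\label{eq:gradmu}
\nabla\mu=g/\sqrt\rho.
\end{equation}
Let $\Psi=\Psi(\rho,\mu)$ be either of the two locally Lipschitz functions used below. In both cases $\Psi$ and $\Psi_\mu\sqrt z$ are in $L^2$, while $\Psi_\rho$ is non-negative, and bounded where $\rho$ is bounded. Integrating along lines gives $\int\dv(\beta(\rho)\Psi\nabla\rho)=0$ for $\beta\in C^1_c(0,\infty)$. Let $\beta$ increase to $1$, with $s\beta'(s)\to0$ boundedly. As $\Psi z\in L^1$, we obtain
\begin{equation}\label{eq:ibp}
\int(\Psi w+\rho\Psi_\rho z)\le\eps\,\G\Big(\int\Psi_\mu^2\,z\Big)^{1/2}.
\end{equation}

\emph{Step 3: the function $\omega$.} Choose $M_0>b_p$ such that $P'\ge c>0$ on $[M_0,\infty)$ and $W'\le W'(M_0)$ on $[0,M_0]$. Put $y=W'(\max(\rho,M_0))-\mu$. Then $0\le y-w\le\Lambda_0$ for a constant $\Lambda_0\ge1$. Let
$$
v=(|y|-2\Lambda_0)_+,\qquad v_k=\min(v,k),\qquad J_k=\int v_kv(v+1)<\infty.
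$$
Where $v>0$, the function $w$ has the sign of $y$ and $|w|\ge v+1$. Hence \eqref{eq:ibp} with $\Psi=\operatorname{sign}(y)v_kv$ gives $J_k\le2\eps\G(\int v_k^2z)^{1/2}$. By \eqref{eq:glaeser}, $z\le C(1+\M v_k+\M(v-k)_+)$. The maximal theorem in $L^3$ and in $L^2$ yields
$$
\int v_k^2z\le C\int(v_k^2+v_k^3)+C\Big(\int v_k^4\Big)^{1/2}\Big(\int(v-k)_+^2\Big)^{1/2}\le CJ_k,
$$
because the last two integrals are at most $kJ_k$ and $J_k/k$. Thus $J_k\le C\eps^2\G^2$. Letting $k\to\infty$, we see that $\omega=C\M v$ has the required properties. The bound on $\int(N+z)^3$ follows from the Calder\'on--Zygmund inequality.

\emph{Step 4: large densities.} Let $\chi=\chi(\mu)$ increase linearly from $0$ to $1$ on $[W'(M_0)+1,W'(M_0)+2]$ and be constant on either side. Take $\Psi=\chi^2y$. If $\rho\ge M_0$, then $y=w$. If $\rho<M_0$ and $\chi\ne0$, then $w\le y\le-1$. So \eqref{eq:ibp} gives
$$
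J:=\int\chi^2y^2+\int_{\{\rho\ge M_0\}}\chi^2z\le C\eps\G\Big(\int\chi^2(1+y^2)z\Big)^{1/2}\le C\eps\G\Big(J+\int\omega^3\Big)^{1/2}.
$$
Here we used $y^2z\le C(y^2+\omega^3)$, which is checked separately for $\omega\le1$ and $\omega>1$. Hence $J\le C\eps^2\G^2$.

Choose $M_1>M_0$ with $W'(M_1)\ge W'(M_0)+\Lambda+3$. Where $\rho>M_1$, either $\chi=1$ or $\omega\ge1$. Therefore
$$
\int_{\{\rho>M_1\}}(z+z^3+|w|^3)\le C\eps^2\G^2.
$$
Finally, apply the Calder\'on--Zygmund inequality in $L^3$ to $\beta(\rho)$, where $\beta$ is smooth, $\beta'=0$ on $[0,M_1]$ and $\beta'=1$ on $[M_1+1,\infty)$. This proves \eqref{eq:bernis} with $M=M_1+1$.
\end{proof}

These estimates give a local energy balance. We truncate the energy at large densities, so that its flux is integrable. Fix a smooth non-increasing $\alpha$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For integers $n>\log M$ let $\alpha_n(s)=\alpha(n^{-1}\log s)$. Define $W_n$ by $W_n=W$ on $[0,M]$ and $W_n''=\alpha_nW''$. The function $W_n^{**}=W^{**}+W_n-W$ is convex and Lipschitz, and it increases to $W^{**}$ as $n\to\infty$. For a weak solution $\nu=\nu^\eps$, with $j=j^\eps$ and $\alpha_n=\alpha_n(\nu)$, put
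\begin{align*}
e_n^\eps&=\tfrac{\eps^2}2\alpha_n|\nabla\nu|^2+W_n(\nu),\\
q_n^\eps&=\big(W_n'(\nu)-\alpha_nw-\tfrac{\eps^2}2\alpha_n'|\nabla\nu|^2\big)j-\eps^2\alpha_n\nabla^2\nu\,j-\eps^2\alpha_n'(j\cdot\nabla\nu)\nabla\nu.
\end{align*}

\begin{proposition}\label{prop:local}
Every weak solution satisfies
\begin{equation}\label{eq:local}
\partial_te_n^\eps+\dv q_n^\eps+\alpha_n|g^\eps|^2=\mathcal R_n^\eps-\dv\dv(\eps^2\alpha_n\,j\otimes\nabla\nu),
\end{equation}
tested with any $\phi\in C^\infty(\T)$ and integrated between any two times. Here $\|\mathcal R_n^\eps(t)\|_1\le Cn^{-1}\G^\eps(\nu(t))^2$, with $C=C(W,d)$.
\end{proposition}
The proof is in Appendix~\ref{app}.

\subsection{Control of the oscillations near stable values}
An \emph{equilibrium} is a function $U\ge0$ on $\R^d$, either constant or bounded by $M$, such that $|\Delta U|\le\Lambda$ and $W'(U)-\Delta U$ is constant on each component of $\{U>0\}$. The non-constant equilibria are bounded in $C^{1,1/2}$. They are $C^2$ where positive, and their gradient vanishes at their zeros.

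Let $\Sep$ be the open set of those $s\in\St_+$ which have a neighborhood that meets the range of no non-constant equilibrium. Clearly $(M,\infty)\subset\Sep$.

\begin{lemma}\label{lem:liouville}
(i) For every compact $K\subset\St$ there are $R\ge2$ and $\delta\in(0,\frac12)$ such that an equilibrium $U$ is constant if, for some $s\in K$,
$$
\frac1{|B_R|}\int_{B_R}\min(|U-s|,1)\le\delta.
$$
(ii) If (A) holds, then $\Sep$ meets each interval $(b_k,a_{k+1})$.
\end{lemma}

\begin{proof}
Let $U$ be a non-constant equilibrium, and let $m$ be the value of $W'(U)-\Delta U$ on a component of $\{U>0\}$. We claim that
\begin{equation}\label{eq:maxpr}
m\le W'(\inf U),\qquad W'(\sup U)\le W'(\inf U).
\end{equation}
If $U>0$ everywhere, evaluate the equation at a minimum point of $U+\sigma\sqrt{1+|x|^2}$ and let $\sigma\to0$. This gives the first inequality. Otherwise, some ball in the component touches a zero of $U$. If $m>W'(0)$, then $U$ is superharmonic in the ball near that zero, and Hopf's lemma contradicts $\nabla U=0$. The second inequality follows from the first, by evaluating at a maximum point of $U-\sigma\sqrt{1+|x|^2}$.

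(i) If the statement fails, there are non-constant equilibria $U_l$ which converge locally uniformly to a constant $s\in K$. We show that $\inf U_l\to s$ and $\sup U_l\to s$. This contradicts \eqref{eq:maxpr}, since $W'$ is strictly increasing near $s$.

For the infimum we may assume $s>0$. Let $\mathcal C_l$ be the component of $\{U_l>0\}$ that contains the origin. Its constant $m_l$ tends to $W'(s)$. Fix $s_-<s$ close to $s$, and $W'(s_-)<\lambda<\lambda'<W'(s)$. Solve $V''=W'(V)-\lambda$ with $V(0)=s_-$ and $V'(0)=0$. Then
$$
\tfrac12V'^2=W(V)-\ell_{s_-}(V)+(\lambda-W'(s_-))(s_--V).
$$
By \eqref{eq:tangent}, $V$ decreases and reaches $0$ at a finite time $r_0$, with $V'(r_0)<0$. If $R_0$ is large, the $C^{1,1}$ function $u(x)=V((|x|-R_0)_+)$ satisfies $W'(u)-\Delta u\le\lambda'$ in $B_{R_0+r_0}$.

Consider the set of centers $y$ such that $\overline B_{R_0+r_0}(y)\subset\mathcal C_l$ and $U_l>u(\cdot-y)$ on this closed ball. It is open, and it contains $0$ for large $l$. If $m_l>\lambda'$, it is also closed. Indeed, contact on the boundary of the ball is impossible, since there $U_l=0$, $\nabla U_l=0$ and $\nabla u\ne0$. Near an interior contact point, $U_l-u(\cdot-y)$ would be strictly superharmonic and have a minimum, which is also impossible. So the set is $\R^d$, and $U_l\ge s_-$. Hence $\inf U_l\to s$.

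By \eqref{eq:maxpr}, the constants of all components of $\{U_l>0\}$ are now at most $W'(s)+o(1)$. Fix $s_+>s$ close to $s$, and $W'(s)<\lambda'<\lambda<W'(s_+)$. By \eqref{eq:tangent}, the solution $V$ starting from $s_+$ increases to $M+1$ in finite time. For large $R_0$ the corresponding $u$ satisfies $W'(u)-\Delta u\ge\lambda'$. We slide it above $U_l$. Contact on the boundary is excluded by $U_l\le M$, and interior contact is excluded as before. Thus $U_l\le s_+$ for large $l$.

(ii) Let $d=1$ and let $U$ be a non-constant equilibrium. On a component of $\{U>0\}$ we have $\frac12U'^2=W(U)-\ell(U)$ with $\ell$ affine. So $W\ge\ell$ on the range of $U$ over this component, with equality at both ends. By \eqref{eq:tangent}, the interior of this range does not meet $\St$. Hence $\Sep=\St_+$.

Now let $d$ be arbitrary and let $s$ be as in (A). Since $W''(s)>0$ and $W'\to\infty$, every $s'$ near $s$ satisfies $(W'(u)-W'(s'))(u-s')>0$ for $u\ne s'$. By \eqref{eq:maxpr}, no such $s'$ lies strictly between $\inf U$ and $\sup U$. Hence $s\in\Sep$.
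\end{proof}

At most points, $\rho$ is close to an equilibrium on the scale $\eps$. Call $x$ \emph{$L$-regular} if
$$
\eps^{-d}\int_{B_{L\eps}(x)}\big(\eps^2|g|^2+\omega^2+z\one_{\{\rho>M\}}\big)\le\frac1L.
$$
By \eqref{eq:bernis} and Fubini's theorem,
\begin{equation}\label{eq:irregular}
|\{x\in\T:\ x\mbox{ is not $L$-regular}\}|\le C_L\eps^2\G^2.
\end{equation}

\begin{lemma}\label{lem:blowup}
Let $U_l(y)=\rho_l(x_l+\eps_ly)$, where $x_l$ is $L_l$-regular for $(\rho_l,\eps_l)$ and $L_l\to\infty$. Suppose that $|\{U_l\le C\}\cap B_C|\ge1/C$ for some $C$. Then a subsequence converges in $H^1_{loc}$ to an equilibrium $U$. If $U$ is constant, then $\sqrt{U_l}\,\nabla^2U_l\to0$ in $L^1_{loc}$.
\end{lemma}

\begin{proof}
We have $|\Delta U_l|+4|\nabla\sqrt{U_l}|^2\le\Lambda+\omega_l$, with $\omega_l\to0$ in $L^2_{loc}$. So $U_l$ is bounded in $L^1_{loc}$ by Poincar\'e's inequality, and then in $H^2_{loc}$. Let $U$ be a limit. Then $|\Delta U|\le\Lambda$, and $(\sqrt U-\sqrt M)_+$ is constant.

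Put $\mu_l=W'(U_l)-\Delta U_l$ and let $\beta\in C_c^\infty(0,\infty)$. By \eqref{eq:gradmu},
$$
\nabla(\beta(U_l)\mu_l)-\beta'(U_l)\mu_l\nabla U_l\to0\quad\mbox{in }L^2_{loc}.
$$
We can pass to the limit, because $\nabla U_l$ converges strongly and $\Delta U_l$ weakly in $L^2_{loc}$. This shows that $U$ is an equilibrium.

If $U\equiv0$, the last assertion follows from the $H^2_{loc}$ bound. If $U\equiv c>0$, take $\beta(c)=1$. The display shows that $\beta(U_l)\mu_l\to W'(c)$ in $L^1_{loc}$. So $\Delta U_l\to0$ locally in measure, hence in $L^2_{loc}$, and $U_l\to c$ in $H^2_{loc}$.
\end{proof}

\section{$H^1$ estimate in the good set $\Omega$}\label{sec:H1}
From here to the end of Section~\ref{sec:proof}, $\nu^\eps$ are weak solutions whose data satisfy \eqref{eq:wp}, and $\Q=(0,T)\times\T$. We work along a sequence $\eps\to0$ and extract subsequences freely. Conditions (A) and (B) are not used before Section~\ref{sec:proof}.

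By \eqref{eq:EE}, the energies are bounded and $g^\eps$ is bounded in $L^2(\Q)$. So the curves $\nu^\eps$ are uniformly $\frac12$-H\"older continuous in $\W$, and we may assume $\nu^\eps\to\rho$ in $C^0([0,T];\W)$. As $W$ is superlinear, the $\nu^\eps(t)$ are equi-integrable and converge weakly in $L^1$.

Let $D\in L^1(\Q)$ be the supremum over $k\in\mathbb N$ of the weak limits of $\min(|g^\eps|^2,k)$. Truncation and the Cauchy--Schwarz inequality give the following rule. If $(u^\eps)^2\wto u^2$ in $L^1(\Q)$, then $|u^\eps g^\eps|$ is equi-integrable and its weak limits are at most $|u|\sqrt D$.

By Proposition~\ref{prop:bernis}, $N^2$ and $z^2$ are equi-integrable in $\Q$, and the weak limits of $w^2$ and $z^2$ are at most $\Lambda^2$. The same bound holds for $N^2$, since two integrations by parts give $\int\phi(N^2-w^2)=O(\eps^2)$ for smooth $\phi$. Also $|q_n^\eps|\le C_n(\sqrt{\nu^\eps}+N+z)|g^\eps|$. Hence $j^\eps\wto j$ and $q_n^\eps\wto q_n$ in $L^1(\Q)$, with
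\begin{equation}\label{eq:fluxes}
\partial_t\rho+\dv j=0,\qquad|j|^2\le\rho D,\qquad|q_n|^2\le C_n(1+\rho)D.
\end{equation}

We shall use two elementary principles.
\begin{itemize}
\item[(P1)] Let $u^\eps(t)$ be uniformly bounded. Suppose that, for a.e.\ $t$, $u^\eps(t)\to0$ along every subsequence on which $\G^\eps(\nu^\eps(t))$ is bounded. Then $u^\eps\to0$ in $L^1(0,T)$. To see this, split according to whether $\G^\eps\le k$ and use Chebyshev's inequality. By Fatou's lemma, such subsequences exist for a.e.\ $t$.
\item[(P2)] If $u^\eps\wto u$ in $L^1$ and $F(u^\eps)\to f$ in measure, with $F$ continuous and non-decreasing, then $f=F(u)$. This holds because the level sets of $F$ are closed intervals.
\end{itemize}

By \eqref{eq:bernis}, $(\sqrt{\nu^\eps(t)}-\sqrt M)_+$ is bounded in $H^1$ when $\G^\eps(\nu^\eps(t))$ is bounded. So (P1), (P2) and \eqref{eq:bernis} give
\begin{equation}\label{eq:high}
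(\nu^\eps-M)_+\to(\rho-M)_+,\qquad z\one_{\{\nu^\eps>M\}}\to0\qquad\mbox{in }L^1(\Q).
\end{equation}
We define the \emph{excess energy} $\xi$ by
$$
e_n^\eps\wto e_n=W_n^{**}(\rho)+\xi\qquad\mbox{in }L^1(\Q).
$$
By \eqref{eq:high}, $\xi$ does not depend on $n$. It is non-negative by convexity. It is bounded, because $W_n$ differs from a linear function by a bounded one and the weak limit of $z$ is bounded. Passing to the limit in \eqref{eq:EE}, and then letting $n\to\infty$, we get
\begin{equation}\label{eq:EI}
E^{**}[\rho(t)]+\int\xi(t)+\int_0^t\!\!\int D\le E^{**}[\nu_i]\qquad\mbox{for a.e. }t.
\end{equation}

By \eqref{eq:local}, $t\mapsto\int\phi\,e_n^\eps(t)$ is bounded in $W^{1,1}(0,T)$ for smooth $\phi$. So we may assume that, as measures on $\T$,
\begin{equation}\label{eq:slices}
e_n^\eps(t)\wto e_n(t)\ \mbox{ for a.e. }t,\qquad e_n^\eps(0)\wto W_n^{**}(\nu_i).
\end{equation}
To justify the second statement, note that any limit of $e_n^\eps(0)$ is at least $W_n^{**}(\nu_i)$. Its total mass is at most $\int W_n^{**}(\nu_i)$, by \eqref{eq:wp} and the convexity of $W-W_n$.

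The \emph{good set} is
$$
\Omega=\{(t,x)\in\Q:\ \rho\in\St,\ \xi=0\}.
$$

\begin{proposition}\label{prop:H1}
(i) For every compact $K\subset\St$ there is $c_K>0$ such that $\xi\ge c_K$ on $\{\rho\in K\}\setminus\Omega$. Moreover, $\{\rho\in\Sep\}\subset\Omega$.

(ii) On $\Omega$, we have $\nu^\eps\to\rho$ and $\sqrt{\nu^\eps}(N+z)\to0$ in measure.

(iii) Let $F\in C^1([0,\infty))$ with $F'\in C_c(\St_+)$. Suppose that either
\begin{itemize}
\item[(a)] $F$ has compact support in $\St$, and $f=F(\rho)\one_\Omega$; or
\item[(b)] $\supp F'\subset\Sep$, and $f=F(\rho)$.
\end{itemize}
Then $f\in L^2(0,T;H^1(\T))$ and
\begin{equation}\label{eq:gradf}
\nabla f=-\frac{F'(\rho)}{P'(\rho)}\,j\,\one_\Omega.
\end{equation}
\end{proposition}

\begin{proof}
By linearity, we may assume that there is a compact interval $K$, with interior $K^\circ$, such that $\supp F\subset K^\circ$ and $K\subset\St$ in case (a), and $\supp F'\subset K^\circ$ and $K\subset\Sep$ in case (b). Put $F_\infty=0$ in case (a) and $F_\infty=F$ in case (b). We write $\nu=\nu^\eps(t)$ and $\bar u=\varphi_\eps*u$.

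\emph{Step 1: an approximation of $f$.} Take $R$ and $\delta$ from Lemma~\ref{lem:liouville}, and define
$$
\mathsf d_K(x)=\min_{s\in K}\frac1{|B_{R\eps}|}\int_{B_{R\eps}(x)}\min(|\nu-s|,1).
$$
Let $\zeta\in[0,1]$ be a fixed smooth function of $\mathsf d_K$, equal to $1$ if $\mathsf d_K\le\delta/2$ and to $0$ if $\mathsf d_K\ge\delta$. Then $|\nabla\zeta|\le C/\eps$.

By Lemmas~\ref{lem:liouville} and~\ref{lem:blowup}, for each $\sigma>0$ there is $L$, independent of $\eps$ and $t$, with the following property. Let $x$ be $L$-regular, and suppose that $\mathsf d_K(x)\le\delta$, or that $K\subset\Sep$ and $\bar\nu(x)\in K$. Then there is a constant $c\ge0$ such that $U=\nu(x+\eps\,\cdot)$ satisfies
\begin{equation}\label{eq:flat}
\|U-c\|_{H^1(B_R)}+\|\sqrt U\,\nabla^2U\|_{L^1(B_R)}\le\sigma.
\end{equation}

Choose $0\le\beta\in C_c^\infty(\St_+)$ equal to $1$ near $\supp F'$, and let $Y'=\beta W''$. The function $Y$ is non-decreasing, and $Y'>0$ near $\supp F'$. So $F=\tilde F\circ Y$, with $\tilde F\in C^1(\R)$ and $\supp\tilde F'=Y(\supp F')$. Set
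$$
v=Y(\nu)-\beta(\nu)w,\qquad f^\eps=\zeta\tilde F(\bar v)+(1-\zeta)F_\infty(\bar\nu).
$$
By \eqref{eq:gradmu}, $\nabla v=\beta(\nu)g^\eps/\sqrt\nu-\beta'(\nu)w\nabla\nu$. We claim that
\begin{equation}\label{eq:gradfeps}
\nabla f^\eps=\zeta\tilde F'(\bar v)\,\overline{\beta(\nu)g^\eps/\sqrt\nu}+r^\eps,\qquad\|r^\eps\|_1\le C\eps\,\G^\eps(\nu)^2.
\end{equation}
The remainder is
$$
r^\eps=\big(\tilde F(\bar v)-F_\infty(\bar\nu)\big)\nabla\zeta+(1-\zeta)F_\infty'(\bar\nu)\overline{\nabla\nu}-\zeta\tilde F'(\bar v)\,\overline{\beta'(\nu)w\nabla\nu}.
$$
At every point, $|r^\eps|\le C\eps^{-1}(1+\overline{\omega^2})$. By \eqref{eq:bernis} and \eqref{eq:irregular}, it suffices to show that $|r^\eps|\le C\eps^{-1}\overline{\omega^2}$ at $L$-regular points, for one small $\sigma$. Note that \eqref{eq:flat} implies, at $x$,
$$
|\mathsf d_K-\dist(c,K)|+|\bar\nu-c|+|\bar v-Y(c)|\le C\sigma.
$$

If $\nabla\zeta(x)\ne0$, then $\dist(c,K)\ge\delta/4$. So $\tilde F(\bar v)=F(c)=F_\infty(\bar\nu)$, and the first term of $r^\eps$ vanishes. If $F_\infty'(\bar\nu)\ne0$, then $\mathsf d_K\le C\sigma$ and $\zeta=1$, so the second term vanishes. If $\zeta\tilde F'(\bar v)\ne0$, then $c$ is within $C\sigma$ of $\supp F'$, hence at a fixed positive distance from $\supp\beta'$. By \eqref{eq:moll} with $r=\lambda\eps$,
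$$
|\nu-c|\le C\lambda^2+C_\lambda\sigma\qquad\mbox{on }B_\eps(x)\cap\{\omega\le1\}.
$$
Choosing first $\lambda$ and then $\sigma$ small, we get $\beta'(\nu)=0$ on this set. So the third term is at most $C\eps^{-1}\overline{\omega^2}$. This proves \eqref{eq:gradfeps}.

\emph{Step 2: the limit at a fixed time.} Fix $t$ as in \eqref{eq:slices}, and a subsequence on which $\G^\eps(\nu^\eps(t))$ is bounded. By \eqref{eq:gradfeps}, $f^\eps$ is precompact in $L^1$. Cover the $L$-regular points of $\{\mathsf d_K\le\delta\}$ by balls of radius $\eps$, centered at such points and with bounded overlap. Since $\sigma$ is arbitrary in \eqref{eq:flat}, the functions
\begin{equation}\label{eq:inmeasure}
\nu-\bar\nu,\quad\eps\nabla\nu,\quad\sqrt\nu\,N,\quad\bar v-Y(\nu),\quad\mathsf d_K-\dist(\nu,K),
\end{equation}
multiplied by $\one_{\{\mathsf d_K\le\delta\}}$, tend to zero in measure.

In case (a) we obtain $f^\eps-\zeta F(\nu)\to0$ in $L^1$. As $\zeta$ does not depend on $F$, uniform approximation shows that $\zeta F(\nu)$ is precompact for every continuous $F$ vanishing outside $K^\circ$. Apply this to $F_0(s)=\dist(s,[0,\infty)\setminus K)$ and to $sF_0(s)$, and pass to a subsequence on which both converge a.e. Let $A$ be the set where $\lim\zeta F_0(\nu)>0$. On $A$ the functions $\nu$ converge a.e., necessarily to $\rho$, and $\rho\in K^\circ$. By \eqref{eq:inmeasure} and the equi-integrability of $e_n^\eps(t)$, we also have $\zeta\to1$ in measure and $\xi=0$ on $A$.

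Let $K_1\subset K^\circ$ be compact, and let $4\theta=\min(\delta,\min_{K_1}F_0)$. On $\{\mathsf d_{K_1}\le\theta\}$ we have $\zeta F_0(\nu)\ge\theta$, except on a set of vanishing measure. Hence $|\{\mathsf d_{K_1}\le\theta\}\setminus A|\to0$. Fix $n$ large. By \eqref{eq:tangent} there is $c_1>0$ such that
$$
W_n(u)-\ell_s(u)\ge c_1\big(\min(|u-s|,1)-\theta/2\big)_+\qquad\mbox{for }s\in K_1,\ u\ge0.
$$
Put $u=\nu$, average over $B_{R\eps}(x)$ and pass to the weak limit. We get $e_n-\ell_s(\rho)\ge c_1\theta/2$ a.e.\ outside $A$, for all $s\in K_1$. The choice $s=\rho(t,x)$ gives
$$
\xi\ge c_1\theta/2\qquad\mbox{on }\{\rho\in K_1\}\setminus A.
$$
This proves the first part of (i). It also shows that $A=\{\rho\in K^\circ,\ \xi=0\}$, whatever the subsequence. In case (a) it follows that $f^\eps\to f$.

In case (b) we obtain $f^\eps-F(\bar\nu)\to0$. By uniform approximation and (P2), the projection of $\bar\nu$ onto $K$ converges in measure to that of $\rho$. So again $f^\eps\to f$. On $\{\rho\in K^\circ\}$ we have $\bar\nu\to\rho$, and hence $\mathsf d_K\to0$ in measure, by \eqref{eq:flat}. This set therefore equals $A$, which proves the second part of (i).

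In both cases, $\zeta\tilde F'(\bar v)\to(F'/W'')(\rho)\one_\Omega$ in measure.

\emph{Step 3: conclusion.} By (P1), the convergences of Step 2 hold in measure on $\Q$. Since $K$ is arbitrary, this gives (ii). (Where $\rho=0$, we use that $z$ is bounded in $L^1$.) The averaged field in \eqref{eq:gradfeps} is bounded in $L^2(\Q)$. It has the same weak limit as $-\beta(\nu^\eps)j^\eps/\nu^\eps$, and on $\Omega$ this limit is $-\beta(\rho)j/\rho$. Passing to the limit in \eqref{eq:gradfeps} gives \eqref{eq:gradf}.
\end{proof}

By \eqref{eq:fluxes}, (H2) and approximation, we deduce that
\begin{equation}\label{eq:gradbounds}
|\nabla f|^2\le C_FD,\qquad|\nabla(\sqrt\rho-\sqrt M)_+|^2\le CD.
\end{equation}

\section{A chain rule in the good set}\label{sec:chain}
Below, a differential inequality with an initial value is understood as follows: it is tested with any $0\le\phi\in C^\infty(\T)$ and integrated from $0$ to almost every $t$.

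\begin{theorem}\label{thm:chain}
Let $\psi\in C^2([0,\infty))$ with $\psi''\in C_c(\St_+)$.

(a) If $\psi\ge0$ has compact support in $\St$, then, with initial value $\psi(\nu_i)$,
$$
\partial_t\big(\psi(\rho)\one_\Omega\big)+\dv\big(\psi'(\rho)j\one_\Omega\big)\ge-\frac{\psi''(\rho)}{W''(\rho)}\frac{|j|^2}\rho\one_\Omega.
$$
(b) If $\supp\psi''\subset\Sep$, then, between any two times,
$$
\partial_t\psi(\rho)+\dv\big(\psi'(\rho)j\big)=-\frac{\psi''(\rho)}{W''(\rho)}\frac{|j|^2}\rho\one_\Omega.
$$
\end{theorem}

\begin{proof}
Let $\eta(x)=\prod_{l=1}^d(\pi\cosh x_l)^{-1}$, and let $u_r$ be the convolution in space of $u$ with $r^{-d}\eta(\cdot/r)$. Then $|\nabla u_r|\le Cr^{-1}|u|_r$. The measure $\eta\,dx$ satisfies Poincar\'e's inequality, because it is comparable to a product of two-sided exponential laws. Since $(u_r)^2\le(\one_{\{u\ne0\}})_r(u^2)_r$, we get
\begin{equation}\label{eq:poincare}
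(\one_{\{u=0\}})_r\,(u^2)_r\le(u^2)_r-(u_r)^2\le Cr^2(|\nabla u|^2)_r.
\end{equation}
Put $\gamma=r^2D_r$. As $r\to0$, we have $D_r\to D$ in $L^1(\Q)$ and $\gamma\to0$ in measure. For large $n$, put $\xi^r=(e_n)_r-W_n^{**}(\rho_r)$. At a point where $\rho_r=s$ lies in a given compact subset of $\St$,
$$
\xi^r=(h_s)_r,\qquad h_s=\xi+W_n^{**}(\rho)-\ell_s(\rho)\ge0.
$$

\textbf{Claim I:} \textit{Let $O\Subset\St$ be a neighborhood of a compact set $K$, and let $X$ be the complement of $\Omega\cap\{\rho\in O\}$. There are $\delta>0$ and $C$, independent of $r$ and of large $n$, such that}
$$
\big((1+\rho)\one_X\big)_r\le C\gamma\qquad\mbox{on }\{\rho_r\in K,\ \xi^r\le2\delta\}.
$$
\textit{If $K\subset\Sep$, the estimate holds on all of $\{\rho_r\in K\}$.}

Take $f=F(\rho)\one_\Omega$ as in Proposition~\ref{prop:H1}(iii)(a), with $F$ supported in $O$ and equal to $1$ near $K$. By Proposition~\ref{prop:H1}(i) and \eqref{eq:tangent}, there is $\delta>0$ such that $h_s\ge4\delta$ on $\{f\ne1\}$ for all $s\in K$. So $\xi^r\le2\delta$ implies $(\one_{\{f=1\}})_r\ge\frac12$. Apply \eqref{eq:poincare} to $1-f$ and to $(\sqrt\rho-\sqrt{M'})_+$, where $M'=\max(M,\sup O)$. With \eqref{eq:gradbounds}, this gives the estimate.

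If $K\subset\Sep$, we may assume that $K=[s_1,s_2]$, that $O=(s_1-2\theta,s_2+2\theta)\Subset\Sep$, and that $\gamma$ is small. By Chebyshev's inequality, $(\one_{\{\rho\le s_2+\theta\}})_r\ge c$. Apply \eqref{eq:poincare} to $(\sqrt\rho-\sqrt{M'})_+$ and to $F(\rho)$, where $F$ rises from $0$ to $1$ on $[s_2+\theta,s_2+2\theta]$. This gives $((1+\rho)\one_{\{\rho\ge s_2+2\theta\}})_r\le C\gamma$. Since $\rho_r\ge s_1$ and $\gamma$ is small, it follows that $(\one_{\{\rho\ge s_1-\theta\}})_r\ge c$. In the same way we then get $(\one_{\{\rho\le s_1-2\theta\}})_r\le C\gamma$. As $\{\rho\in O\}\subset\Omega$, Claim I is proved.

\medskip
Apply Claim I with $K=\supp\psi''$ and $O\Subset\St_+$. Take $f=F(\rho)\one_\Omega$ with $F(s)=s$ on $O$, so that $|\rho-f|\le C(1+\rho)\one_X$. On the set where the claim applies,
$$
|\nabla\rho_r-\nabla f_r|\le Cr^{-1}\min(1,\gamma),\qquad|j_r|+|\nabla f_r|\le C\sqrt{D_r}.
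$$
On this set, $|j_r\cdot(\nabla\rho_r-\nabla f_r)|\le CD_r\min(1,\sqrt\gamma)$, and the right side tends to zero in $L^1(\Q)$. Also, $j_r\cdot\nabla f_r$ is dominated there by $CD_r$ and converges a.e.\ to $j\cdot\nabla f$. In case (b), \eqref{eq:gradf} now gives
\begin{equation}\label{eq:mainterm}
\psi''(\rho_r)\,j_r\cdot\nabla\rho_r\to-\frac{\psi''(\rho)}{W''(\rho)}\frac{|j|^2}\rho\one_\Omega\qquad\mbox{in }L^1(\Q).
\end{equation}
The left side equals $\partial_t\psi(\rho_r)+\dv(\psi'(\rho_r)j_r)$. This proves (b).

For (a), choose $\delta$ so that Claim I holds for $\supp\psi''$ and for $\supp\psi$, and $2\delta<c_{\supp\psi}$. Let $\chi$ be smooth and non-increasing, equal to $1$ on $(-\infty,\delta]$ and to $0$ on $[2\delta,\infty)$. Then $\chi(\xi)=\one_\Omega$ on $\{\rho\in\supp\psi\}$. The argument above proves \eqref{eq:mainterm} with the extra factor $\chi(\xi^r)$ on the left. We still have to control the transition set
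$$
Z_r=\{\rho_r\in\supp\psi,\ \delta\le\xi^r\le2\delta\}.
$$

\textbf{Claim II:} \textit{There is $c_n>0$, independent of $r$, such that $\gamma\ge c_n$ on $Z_r$.}

Use Claim I with $K=\supp\psi$. Given $\theta>0$, take $f=F(\rho)\one_\Omega$ as in Proposition~\ref{prop:H1}(iii)(a), with $|F(s)-s|\le\theta$ on $O$. Then $|\rho-f|_r\le\theta+C_\theta\gamma$, and the variance of $f$ in \eqref{eq:poincare} is at most $C_\theta\gamma$. Recall that $\xi$ is bounded and vanishes on $\Omega$. With $s$ the value of $\rho_r$ at the given point, we obtain
$$
\delta\le(h_s)_r\le C_n(\one_X+|\rho-s|)_r\le C_n\theta+C_{n,\theta}(\gamma+\sqrt\gamma).
$$
Choosing $\theta$ small proves Claim II.

\medskip
The function $\Phi(u,e)=\psi(u)\chi(e-W_n^{**}(u))$ satisfies $-C\le\Phi_e\le0$, with $C$ independent of $n$. Differentiate $\Phi((\nu^\eps)_r,(e_n^\eps)_r)$ in time, using \eqref{eq:local}. The term $\alpha_n|g^\eps|^2$ gives a non-negative contribution, which we drop. The tensor $\eps^2\alpha_nj^\eps\otimes\nabla\nu^\eps$ tends to zero in $L^1(\Q)$. Letting $\eps\to0$ and using \eqref{eq:slices}, we find for a.e.\ $t$
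$$
\Big[\int\phi\,\Phi\Big]_0^t\ge-\int_0^t\!\!\int\phi\big(\Phi_u\dv j_r+\Phi_e\dv(q_n)_r\big)-\frac Cn.
$$
Here $\Phi$ is evaluated at $(\rho_r,(e_n)_r)$, with $e_n(0)=W_n^{**}(\nu_i)$. Integrate by parts in the term $\phi\,\psi'(\rho_r)\chi(\xi^r)\dv j_r$. The right side becomes
$$
\int_0^t\!\!\int\chi(\xi^r)\big(\psi'(\rho_r)j_r\cdot\nabla\phi+\phi\,\psi''(\rho_r)j_r\cdot\nabla\rho_r\big)-\frac Cn,
$$
plus integrals of terms that contain $\chi'(\xi^r)$. These terms are supported in $Z_r$. By \eqref{eq:fluxes} and Claim II, they are bounded there by
$$
C\big(|\dv j_r|+|\dv(q_n)_r|+|j_r||\nabla\xi^r|\big)\le C_nr^{-1}\sqrt{D_r}\le C_nD_r.
$$
Claim II also gives $|Z_r|\to0$, so these integrals vanish as $r\to0$. Meanwhile $\Phi(t)\to\psi(\rho)\one_\Omega$ and $\Phi(0)\to\psi(\nu_i)$. Letting $r\to0$ along a sequence, and then $n\to\infty$, proves (a).
\end{proof}

\section{Proof of Theorem~\ref{thm:conv}}\label{sec:proof}
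Fix functions $0\le\vartheta_l\in C_c(\St_+)$ which increase to $\one_{\St_+}$. Define $\Psi_l$ and $F_l$ by $\Psi_l''=\vartheta_lW''$ and $F_l'=\vartheta_lP'$, with the same Cauchy data at $0$ as $W^{**}$ and $P^{**}$. Then $\Psi_l\uparrow W^{**}$ and $F_l\uparrow P^{**}$. We first reduce the theorem to the identification of the flux.

\begin{lemma}\label{lem:reduce}
Suppose that
\begin{equation}\label{eq:flux}
j=-\nabla P^{**}(\rho)\qquad\mbox{in }(0,\tau)\times\T.
\end{equation}
Then $\rho=\nu_0$ on $[0,\tau]$, and the conclusions of Theorem~\ref{thm:conv} hold on $[0,\tau]$ along our subsequence.
\end{lemma}

\begin{proof}
We first show, by Moser's iteration, that $\rho$ is bounded for positive times. Let $u=(\rho-M)_+$ and $\varkappa=1+1/d$. Theorem~\ref{thm:chain}(b), (H2) and monotone convergence give, for $q\ge\varkappa$ and $t_1<t_2$,
$$
\int u^q(t_2)+c\int_{t_1}^{t_2}\!\!\int|\nabla u^{q/2}|^2\le\int u^q(t_1),
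$$
with $c$ independent of $q$. So these norms do not increase in time. Since $H^1\subset L^{2\varkappa}$, we get $\|u(t_2)\|_{\varkappa q}^q\le C(t_2-t_1)^{-1}\|u(t_1)\|_q^q$. By \eqref{eq:gradbounds}, $u(t)\in L^\varkappa$ for a.e.\ $t$. Iterating with geometrically decreasing time steps, we find that $\rho$ is bounded on $[t_0,T]\times\T$ for every $t_0>0$.

By (F1), $\rho(t_0+t)=S_t\rho(t_0)$ when $t_0+t\le\tau$. Letting $t_0\to0$ and using the weak continuity of $S_t$, we get $\rho=\nu_0$ on $[0,\tau]$.

On $[t_0,\tau]$ we have $\partial_t\rho\in L^2_tH^{-1}_x$, and $\Psi_l'(\rho)$ is a Lipschitz function of $P^{**}(\rho)\in L^2_tH^1_x$. The chain rule for convex functionals on a Hilbert space \cite[Lemme 3.3]{Br} gives, for every $t\in[t_0,\tau]$,
$$
\int\Psi_l(\rho(t_0))=\int\Psi_l(\rho(t))+\int_{t_0}^t\!\!\int\vartheta_l(\rho)\frac{|j|^2}\rho.
$$
Let $l\to\infty$ and then $t_0\to0$. By lower semicontinuity,
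\begin{equation}\label{eq:reverse}
E^{**}[\nu_i]\le E^{**}[\rho(t)]+\int_0^t\!\!\int\frac{|j|^2}\rho.
\end{equation}
The lower limits of the two terms on the left of \eqref{eq:EE} are at least the corresponding terms on the right of \eqref{eq:reverse}. Their sum tends to $E^{**}[\nu_i]$. Hence each of them converges to its counterpart, for every $t\le\tau$.

By \eqref{eq:EI} and \eqref{eq:reverse}, $\xi=0$ for $t<\tau$. So Proposition~\ref{prop:H1}(ii) gives $g^\eps\wto-j/\sqrt\rho$ on $\{\rho\in\St_+\}$. Outside this set $P^{**}(\rho)$ takes finitely many values, so $j=0$ there. Together with $\iint|g^\eps|^2\to\iint|j|^2/\rho$, this gives the strong convergence of $g^\eps$.
\end{proof}

The limit $\nu_0$ does not depend on the subsequence. It therefore remains to prove \eqref{eq:flux} with $\tau=T$.

\subsection{Proof under condition (A)}
By Lemma~\ref{lem:liouville}(ii), there is a smooth partition of unity $\chi_1,\dots,\chi_{p+1}\ge0$ on $[0,\infty)$, with $\chi_k'\in C_c(\Sep)$, such that $\chi_k=1$ near $\Sigma_k$ for $k\le p$ and $\chi_{p+1}=1$ near infinity. Let $\lambda_k$ be the affine function that agrees with $\Psi_l$ near $\Sigma_k$, or near infinity if $k=p+1$. Put
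$$
\psi_0=\sum_k\chi_k\lambda_k,\qquad\psi_1=\Psi_l-\psi_0.
$$
Then $\supp\psi_0''\subset\Sep$. The function $\psi_1$ has compact support in $\St$, and it is non-negative because $\Psi_l$ is convex. Add Theorem~\ref{thm:chain}(b) for $\psi_0$ to Theorem~\ref{thm:chain}(a) for $\psi_1$, with $\phi=1$. We obtain
$$
\int\Psi_l(\rho(t))+\int_0^t\!\!\int\frac{|j|^2}\rho\one_\Omega\ge\int\Psi_l(\nu_i).
$$
Let $l\to\infty$ and compare with \eqref{eq:EI}. It follows that $\xi=0$ in $\Q$, and that $D=0$ outside $\Omega$. So $\Omega=\{\rho\in\St\}$, and $j=0$ outside $\{\rho\in\St_+\}$.

The same partition splits $F_l$ into a function of type (a) and one of type (b) in Proposition~\ref{prop:H1}(iii). Hence $\nabla F_l(\rho)=-\vartheta_l(\rho)j$. Since $P^{**}(\rho)\in L^1(\Q)$ by (H1), letting $l\to\infty$ gives \eqref{eq:flux} with $\tau=T$. \qed

\subsection{Proof under condition (B)}
We may assume $p\ge2$. The unstable intervals need no longer be separated by values in $\Sep$, so we separate them in space.

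\emph{Step 1: a local energy inequality.} By (B), $\nu_i$ is bounded. Theorem~\ref{thm:chain}(b) then gives $\rho\le\max(M,\|\nu_i\|_\infty)$. By \eqref{eq:high}, for large $n$ we have $\alpha_n(\nu^\eps)\to1$ in measure, and the limits $e_n=e$ and $q_n=q$ do not depend on $n$. Let $\eps\to0$ and then $n\to\infty$ in \eqref{eq:local}. With initial value $W^{**}(\nu_i)$, we get
\begin{equation}\label{eq:locallimit}
\partial_te+\dv q+D\le0,\qquad e=W^{**}(\rho)+\xi,\qquad|q|\le C\sqrt D.
\end{equation}
By Proposition~\ref{prop:H1}(ii), $q=W'(\rho)j$ on $\Omega$.

\emph{Step 2: entropies.} We use two kinds of pairs $(I,s)$, where $I$ is an interval and $s\in I$. They depend on small numbers $\theta$ and $\theta_1$, with $4\theta<\min_k(a_{k+1}-b_k)$ and $8\theta_1\le\theta$.
\begin{itemize}
\item[(I)] $s$ is the midpoint of $\Sigma_k$ and $I=I_k=[a_k-2\theta,b_k+2\theta]$, except that $I_1$ starts at $0$ and $I_p$ extends to infinity.
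\item[(II)] $s\in K_*=\bigcup_{k<p}[b_k+\theta,a_{k+1}-\theta]$ and $I=[s-\lambda,s+\lambda]$, with $\theta_1\le\lambda\le2\theta_1$.
\end{itemize}
Define $\Psi$ by $\Psi''=W^{**\prime\prime}\one_I$ and $\Psi(s)=\Psi'(s)=0$. Let $\psi=\chi\Psi$, where $\chi$ is a smooth cut-off which equals $1$ near $I$. In case (I), $\chi$ vanishes near the other unstable intervals, $\chi'\in C_c(\St_+\cap(b_1,a_p))$, and $\chi$ does not depend on small $\theta$. In case (II), $\chi$ is a translate of a fixed function; it equals $1$ within distance $\theta/3$ of $s$ and vanishes beyond distance $\theta/2$.

On $\supp\chi'$ the function $\Psi$ is affine, with value and slope $O(\theta)$ in case (I) and $O(\theta_1)$ in case (II). So we can fix first $\theta$ and then $\theta_1$, depending only on $W$, such that $\psi''\le\frac12W^{**\prime\prime}$ outside $I$. Then $H=W^{**}-\ell_s-\psi$ is convex, it vanishes exactly on $I$, and $H''\ge\frac12W^{**\prime\prime}$ outside $I$.

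Theorem~\ref{thm:chain}(a) extends to these $\psi$ by dominated convergence. Indeed, we approximate $\one_I$ by functions in $C_c(\St_+\cap I^\circ)$, and cut off $\psi$ above the bound for $\rho$ and $\nu_i$. Subtracting from \eqref{eq:locallimit}, we find that $h=e-\ell_s(\rho)-\psi(\rho)\one_\Omega$ satisfies
\begin{equation}\label{eq:entropy}
\partial_th+\dv\tilde q+\tilde D\le0,\qquad h(0)=H(\nu_i),
\end{equation}
where
$$
\begin{array}{llll}
h=H(\rho),&\tilde q=H'(\rho)j,&\tilde D=\dfrac{|j|^2}{2\rho}\one_{\{\rho\notin I\}}&\mbox{on }\Omega,\\[3mm]
h=\xi+W^{**}(\rho)-\ell_s(\rho),&|\tilde q|\le C\sqrt D,&\tilde D=D&\mbox{outside }\Omega.
\end{array}
$$
We now choose $\delta_0>0$ so that $s\in K_*$ and $|P^{**}(s')-P^{**}(s)|\le\delta_0$ imply $|s'-s|\le\theta_1$. Let $r<\frac14$ be as in (B).

\emph{Step 3: stable regions persist.} We claim that there is $\tau>0$ such that, whenever $s=\nu_i(x)\in K_*$,
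\begin{equation}\label{eq:persist}
(0,\tau)\times B_{r/2}(x)\subset\Omega\cap\{|\rho-s|\le2\theta_1\}.
\end{equation}
Use the pairs (II). By (B), $h(0)=0$ on $B_r(x)$. Let $v_\lambda=\min((|\rho-s|-\lambda)_+,\theta_1)$ on $\Omega$, and $v_\lambda=\theta_1$ elsewhere. Then $\theta_1-v_\lambda=F(\rho)\one_\Omega$, with $F$ piecewise linear and compactly supported in $\St_+$. So Proposition~\ref{prop:H1}(i) and (iii) give, uniformly in $s$ and $\lambda$,
$$
v_\lambda^2\le Ch,\qquad|\nabla v_\lambda|^2\le C\tilde D,\qquad|\tilde q|\le Cv_\lambda\sqrt{\tilde D}.
$$
Testing \eqref{eq:entropy} with $\zeta^2$, where $\zeta\in C_c^\infty(B_r(x))$, we obtain
$$
\operatorname*{ess\,sup}_{t<\tau}\int\zeta^2v_\lambda^2+\int_0^\tau\!\!\int|\nabla(\zeta v_\lambda)|^2\le C\int_0^\tau\!\!\int|\nabla\zeta|^2v_\lambda^2.
$$
Let $\lambda_l=(2-2^{-l})\theta_1$, $r_l=(1+2^{-l})r/2$ and $y_l=\int_0^\tau\int_{B_{r_l}(x)}v_{\lambda_l}^2$. The parabolic Sobolev inequality gives
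$$
\int_0^\tau\!\!\int_{B_{r_{l+1}}(x)}v_{\lambda_l}^{2+4/d}\le C(4^ly_l)^{1+2/d}.
$$
Where $v_{\lambda_{l+1}}>0$, we have $v_{\lambda_l}\ge2^{-l-1}\theta_1$. So $y_{l+1}\le C^{l+1}y_l^{1+2/d}$, with $C$ independent of $\tau$ and $x$. Since $y_0\le\theta_1^2\tau$, we get $y_l\to0$ for small $\tau$. This proves \eqref{eq:persist}.

\emph{Step 4: the remaining regions.} Let $J_k$ be the component of $[0,\infty)\setminus K_*$ that contains $\Sigma_k$. Put $X_k=\{\nu_i\in J_k\}$ and $\zeta_k=\varphi_{r/4}*\one_{X_k}$.

Suppose that $x\in X_k$, $x'\notin X_k$ and $|x-x'|\le r$. Then an endpoint of $J_k$ that belongs to $K_*$ lies between $\nu_i(x)$ and $\nu_i(x')$. By the choice of $\delta_0$, we get $\nu_i(x')\in K_*$ and $\dist(\nu_i(x'),J_k)\le\theta_1$. Consequently $\nu_i\in I_k$ on $\{\zeta_k>0\}$ and, by \eqref{eq:persist},
$$
(0,\tau)\times\{\nabla\zeta_k\ne0\}\subset\Omega\cap\{\rho\in I_k\}.
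$$
Test \eqref{eq:entropy}, for the pair (I), with $\zeta_k$. The initial term and the flux term both vanish. Hence $h=\tilde D=0$ on $(0,\tau)\times\{\zeta_k>0\}$. On this set we therefore have $\rho\in I_k$ and $\xi=0$, and $j=0$ outside $\Omega$.

The open sets $\{\zeta_k>0\}$ and the balls in \eqref{eq:persist} cover $\T$. Over each of them, for $t<\tau$, the range of $\rho$ lies in a compact interval that meets at most one $\Sigma_k$. On that interval, $F_l$ differs by a constant from a function of type (a) in Proposition~\ref{prop:H1}(iii). So $\nabla F_l(\rho)=-\vartheta_l(\rho)j$, and \eqref{eq:flux} follows for this $\tau$.

\emph{Step 5: continuation.} Let $t_*\in(0,T]$ be the largest $\tau$ for which \eqref{eq:flux} holds. By Lemma~\ref{lem:reduce}, the data $\nu^\eps(t_*)$ satisfy \eqref{eq:wp} with limit $\nu_0(t_*)$. By (F2), this limit satisfies (B). If $t_*<T$, Steps 1--4 applied to $\nu^\eps(t_*+\cdot)$ extend \eqref{eq:flux} beyond $t_*$. Hence $t_*=T$. \qed

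\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}
\begin{proof}
Let $R$ be large, let $\kappa=R^{-4}/6$, and put
$$
W(s)=s(1-s)_+^3+\kappa(s-1)_+^3.
$$
This potential satisfies (H1)--(H4), with $\Sigma=[0,1]$. We construct a radial droplet $U$ supported in $\overline B_R$, with $W'(U)-\Delta U=m$ in $B_R$, for some $m\in[0,R^{-5/4}]$. The constants $c$ and $C$ below depend only on $d$.

Near the boundary we take $U(x)=V(R-|x|)$, where
$$
V''=W'(V)-m+\frac{d-1}{R-y}V',\qquad V(0)=V'(0)=0.
$$
The quantity $\mathcal E=\frac12V'^2-W(V)+mV$ satisfies $\mathcal E(0)=0$ and $\mathcal E'=\frac{d-1}{R-y}V'^2$. As $R\to\infty$, the function $V$ converges on bounded intervals to the solution of $V''=W'(V)$, which increases from $0$ towards $1$. So $V$ reaches $\frac12$ at a bounded value of $y$. There $\mathcal E\ge c/R$, because $d\ge2$. From then on, $\frac12V'^2\ge c/R-m\ge c/(2R)$ as long as $V\le1$. Hence $V$ reaches $1$ transversally, at some $y_1\le C\sqrt R$. Integrating $d\mathcal E/dV\le CR^{-1}\sqrt{1+\mathcal E}$ gives $\mathcal E\le C/R$. Therefore
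\begin{equation}\label{eq:slope}
cR^{-1/2}\le V'(y_1)\le CR^{-1/2}.
\end{equation}
Both $y_1$ and $V'(y_1)$ depend continuously on $m$.

In $B_{r_1}$, with $r_1=R-y_1$, we take $U=1+Z$, where
$$
-\Delta Z+3\kappa Z_+^2=m\ \mbox{ in }B_{r_1},\qquad Z=0\ \mbox{ on }\partial B_{r_1}.
$$
The solution is unique and radial, and it depends continuously on $m$. Since $0\le Z\le mR^2$, the choice of $\kappa$ gives $m/2\le-\Delta Z\le m$. So
$$
\frac m{4d}(r_1^2-|x|^2)\le Z\le\frac m{2d}(r_1^2-|x|^2),
$$
and the slope of $Z$ at the boundary is comparable to $mR$. By \eqref{eq:slope}, this slope is smaller than $V'(y_1)$ for $m=0$ and larger for $m=R^{-5/4}$. So the two slopes agree for some $m\ge cR^{-3/2}$.

For this $m$, the function $U$, extended by zero, is $C^{1,1}$. It satisfies $P(U)-U\Delta U=mU-W(U)$ on $\R^d$, so \eqref{eq:divG} gives $\dv G^1(U)=0$. Its mean over the cube $[-R,R]^d$ is at least $cmR^2\ge c\sqrt R$. We fix $R$ so that this mean exceeds $3$.

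Replace $W(s)$ by $W(2s)/4$ and $U$ by $U/2$. Then $\Sigma=[0,\frac12]$, still $\dv G^1(U)=0$, and the mean $\bar U$ over the cube exceeds $\frac32$. Let $\rho_0=1+\frac14\sin(2\pi x_1)$. For $l\in\mathbb N$, define $\eps$ by $l\eps^d\int_{\R^d}U=1$. Place $l$ translates of $U(\cdot/\eps)$ in distinct cells of a grid of mesh $2R\eps$, so that the local fraction of occupied cells tends to $\rho_0/\bar U<1$. Their sum $\rho^\eps$ is a probability density, it has bounded energy, and $\rho^\eps\to\rho_0$. Finally, $\G^\eps(\rho^\eps)=0$, while $P^{**}(\rho_0)$ is not constant.
\end{proof}

\appendix
\section{Energy balance and existence for fixed $\eps$}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
By Proposition~\ref{prop:bernis}, $N$ and $z$ belong to $L^3((0,T)\times\T)$. If $\beta\in C^2$ and $\beta''\in C_c(0,\infty)$, then
\begin{equation}\label{eq:renorm}
\partial_t\beta(\nu)+\dv(\beta'(\nu)j)=\beta''(\nu)\,j\cdot\nabla\nu.
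\end{equation}
This follows by mollifying the continuity equation in space, because $\nabla\nu\in L^2$ and $|\varphi_r*j|^2\le(\varphi_r*\nu)(\varphi_r*|g^\eps|^2)$.

Let $\beta'\in C_c^\infty(0,\infty)$ and $f=\beta(\nu)$. In \eqref{eq:renorm}, the flux is then in $L^2$ and the right side is in $L^{3/2}$. By \eqref{eq:gradmu} and the $L^3$ bounds,
$$
\eps^2\Delta f=\beta'(\nu)(W'(\nu)-\mu)+\eps^2\beta''(\nu)|\nabla\nu|^2\in L^2_tH^1_x\cap L^3_{t,x}.
$$
So $\dv(\phi\nabla f)$ belongs to the same space. We differentiate $\int\phi|\nabla(\varphi_r*f)|^2$ in time and let $r\to0$. Since $\nu$ is continuous in time with values in $L^2$, and $f(t)\in H^1$ for every $t$, we obtain for all $t_1<t_2$
$$
\Big[\frac12\int\phi|\nabla f|^2\Big]_{t_1}^{t_2}=-\int_{t_1}^{t_2}\!\!\int j\cdot\nabla\big(\beta'(\nu)\dv(\phi\nabla f)\big).
$$

Put $a=\beta'^2$. Let $W_a''=aW''$, with the same Cauchy data at $0$ as $W$, and let $\mu_a=W_a'(\nu)-aw-\frac{\eps^2}2a'|\nabla\nu|^2$. Adding \eqref{eq:renorm} for $W_a$, we get
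\begin{equation}\label{eq:balance}
\Big[\int\phi\Big(\frac{\eps^2}2a|\nabla\nu|^2+W_a(\nu)\Big)\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int j\cdot\nabla\big(\phi\mu_a-\eps^2a\nabla\phi\cdot\nabla\nu\big).
\end{equation}
Every $a\in C_c^\infty(0,\infty)$ is a difference of two such squares. So \eqref{eq:balance} holds for all of them, by linearity. By \eqref{eq:gradmu}, $j\cdot\nabla\mu_a=-a|g^\eps|^2+\mathcal R$, where
\begin{gather*}
\mathcal R=-j\cdot\Big(a'w\nabla\nu+\frac{\eps^2}2\nabla(a'|\nabla\nu|^2)\Big),\\
|\mathcal R|\le C\eps^{-1}\big(\nu|a'(\nu)|+\nu^2|a''(\nu)|\big)|g^\eps|(N+z)^{3/2}.
\end{gather*}
Take $a(s)=\alpha_n(s)(1-\alpha(s/\delta))$ and let $\delta\to0$. The factor $s|a'|+s^2|a''|$ stays bounded. By dominated convergence, the expanded form of \eqref{eq:balance} holds for $a=\alpha_n$, and this is \eqref{eq:local}. For $a=\alpha_n$ the factor is at most $Cn^{-1}\one_{\{s>M\}}$. So \eqref{eq:bernis} gives the bound on $\mathcal R_n^\eps$.
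\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Equality \eqref{eq:EE} follows from \eqref{eq:local}, with $\phi=1$ and $n\to\infty$.

For existence we use minimizing movements, as in \cite{MMS,LMS}. Let $\nu^0=\nu_i^\eps$, and let $\nu^k$ minimize $E^\eps+d_2^2(\cdot,\nu^{k-1})/(2\tau)$, where $d_2$ is the Wasserstein distance. The energies decrease, and $\sum_kd_2^2(\nu^k,\nu^{k-1})\le C\tau$. We compare $\nu^k$ with its evolution under the heat flow, which is the flow interchange argument of \cite{MMS}. Since $W''\ge-C$, this gives
$$
\tau\eps^2\|\Delta\nu^k\|_2^2\le\int\nu^{k-1}\log\nu^{k-1}-\int\nu^k\log\nu^k+C\tau\|\nabla\nu^k\|_2^2.
$$
Next we push $\nu^k$ forward along the flow of a smooth vector field $X$. Hypothesis (H1) allows us to differentiate the energy, and we get
$$
\Big|\int G^\eps(\nu^k):\nabla X\Big|\le\tau^{-1}d_2(\nu^k,\nu^{k-1})\,\|X\|_{L^2(\nu^k)}.
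$$
Hence $\G^\eps(\nu^k)\le d_2(\nu^k,\nu^{k-1})/\tau$, and $\sum_k\tau\,\G^\eps(\nu^k)^2\le C$.

Along a sequence $\tau\to0$, the piecewise constant interpolants $\nu_\tau$ converge to a continuous curve $\nu$ of bounded energy. On bounded time intervals the convergence is uniform in $\W$, strong in $L^2_tH^1_x$ and weak in $L^2_tH^2_x$. In particular $\nu_\tau\Delta\nu_\tau$ converges weakly in $L^1$. By \eqref{eq:divG}, $P(\nu_\tau)-\eps^2\nu_\tau\Delta\nu_\tau$ is bounded in $L^2_tW^{1,1}_x$. So $P(\nu_\tau)$ is equi-integrable, and $G^\eps(\nu_\tau)\wto G^\eps(\nu)$ in $L^1$. The fields $g_\tau$ converge weakly in $L^2$ to some $g$, and $\dv G^\eps(\nu)=\sqrt\nu\,g$. Finally, the Euler--Lagrange equations give $\partial_t\nu_\tau=\dv\dv G^\eps(\nu_\tau)+O(\tau)$ in distributions. Hence $\nu$ is a weak solution.
\end{proof}

\end{document}
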